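\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand\div{\operatorname{div}}
\newcommand{\pr}{\partial}
\newcommand{\Lap}{\Delta}
\newcommand{\pit}{\frac{\pi}{2}}
\newcommand{\pif}{\frac{\pi}{4}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\so}{\mathfrak{so}(3)}

\title[Capillary minimal surfaces of index four]{Capillary minimal surfaces in the hemisphere: Index four}
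\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every capillary minimal surface of Morse index 4 in the hemisphere $\Sph^3_+$ is an embedded, rotationally symmetric annulus, and we list these annuli for each contact angle. Zhu obtained the rotational symmetry for 2-sided surfaces, under conditions on the contact angle, the total boundary curvature and the embeddedness of the boundary. We remove all of these hypotheses. We also show that a capillary minimal surface $\Sigma$ in the hemisphere which is not totally geodesic has index at least $4-\chi(\Sigma)/3$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This article concerns capillary minimal surfaces of low index in the hemisphere $\Sph^3_+=\{x\in\Sph^3 \mid x_0\geq 0\}$. These are the links of capillary minimal cones in $\R^4_+$, and they occur as the interfaces of regions $\Omega\subset\Sph^3_+$ which are critical for
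\[
\mathcal{A}^\gamma(\Omega)=|\pr\Omega\setminus S|+\cos\gamma\,|\pr\Omega\cap S|,\qquad S=\pr\Sph^3_+ .
\]

We work in a wider, parametric class. By a \textit{capillary minimal surface} we mean a minimal immersion $x:(\Sigma,\pr\Sigma)\looparrowright(\Sph^3,S)$ of a compact connected surface, smooth up to its nonempty boundary, such that
\begin{equation}\label{eq:angle}\tag{$\dagger$}
\langle\eta,\bar\eta\rangle=\sin\gamma \quad\text{along }\pr\Sigma .
\end{equation}
Here $\eta$ is the outer conormal, $\bar\eta=-e_0$, and the contact angle $\gamma\in(0,\pit]$ is constant on each component of $\pr\Sigma$. Different components may have different angles. We do not assume that $\Sigma$ is embedded, 2-sided, or contained in $\Sph^3_+$. The Morse index $\ind(\Sigma)$ and the nullity $\nul(\Sigma)$ are those of the second variation form (see \cite{RS97} and \cite[Section 7.2]{Zh25})
\begin{equation}\label{eq:Q}
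Q(f)=\int_\Sigma\left(|\nabla f|^2-(|A|^2+2)f^2\right)+\int_{\pr\Sigma}kf^2 ,
\end{equation}
where $k$ is the geodesic curvature of $\pr\Sigma$ in $\Sigma$.

Among closed 2-sided minimal surfaces in $\Sph^3$, only the equator and the Clifford torus have index at most 5. This is Urbano's theorem \cite{Ur90}, on which the proof of the Willmore conjecture \cite{MN14} relies. In the hemisphere, a totally geodesic half-equator has index 1, and the next possible value is 4. The corresponding problem is therefore:

\begin{question}\label{q:main}
Which capillary minimal surfaces have index 4?
\end{question}

Zhu \cite[Theorem 1.4 and Section 7.2]{Zh25} proved that a 2-sided capillary minimal surface with a single contact angle $\gamma$ has index at least 4, unless it is totally geodesic. He also proved that index 4 forces a rotationally symmetric annulus, provided that $\int_{\pr\Sigma}k\leq0$ and one of the following holds: $\gamma=\pit$; or $\cos\gamma<\frac29$ and each boundary curve is embedded; or $\cos\gamma<\frac25$ and $\pr\Sigma$ bounds an embedded wet region of $S$. He regarded the angle restriction as technical, and suggested that the curvature condition might not be needed either. We show that no additional hypothesis is needed.

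\begin{theorem}\label{thm:urbano}
Let $\Sigma$ be a capillary minimal surface which is not totally geodesic. Then $\ind(\Sigma)\geq4$. If $\ind(\Sigma)=4$, then $\Sigma$ is a rotationally symmetric annulus, embedded in $\Sph^3_+$.
\end{theorem}

The converse is false, as some embedded rotationally symmetric annuli have index 5. The next result gives the exact answer to Question \ref{q:main} at each contact angle.

\begin{theorem}\label{thm:list}
There is $\gamma_*\in(0,\pit)$ with the following property. Up to isometries of $\Sph^3_+$, the capillary minimal surfaces of index 4 which have contact angle $\gamma$ along their whole boundary are precisely:
\begin{enumerate}[(i)]
\item for each $\gamma\in(0,\pit]$, one annulus with $k\leq0$ on both boundary circles;
\item for each $\gamma\in[\gamma_*,\pit)$, one annulus with $k>0$ on both boundary circles;
\item for each $\gamma\in(0,\pit)$, one annulus with $k>0$ on one circle and $k<0$ on the other.
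\end{enumerate}
For $\gamma=\pit$, the annulus in (i) is the half Clifford torus.
\end{theorem}

By (ii), index 4 does not imply $\int_{\pr\Sigma}k\leq0$, so that condition excludes actual examples. In (iii), the unit normal $\nu$ satisfies $\langle\nu,\bar\eta\rangle=\cos\gamma$ on one circle and $\langle\nu,\bar\eta\rangle=-\cos\gamma$ on the other. If one asks that $\langle\nu,\bar\eta\rangle$ be constant on all of $\pr\Sigma$, as it is for critical points of $\mathcal{A}^\gamma$, then the list consists of (i) and (ii).

\subsection{Index and topology}

The arguments in \cite{Ur90,Zh25} control the topology of $\Sigma$ by conformal balancing, followed by a bound for the area of conformal images. We replace both steps by a linear dimension count, which applies at every index.

\begin{theorem}\label{thm:bound}
Let $\Sigma$ be a capillary minimal surface which is not totally geodesic. Then
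\begin{equation}\label{eq:bound}
3\ind(\Sigma)\geq 9+\nul(\Sigma)-\chi(\Sigma).
\end{equation}
Moreover, $\ind(\Sigma)\geq4-\frac13\chi(\Sigma)$.
\end{theorem}

Equality holds in \eqref{eq:bound} for the annulus (ii) with $\gamma=\gamma_*$.

Our test functions are the components of $X+fx:\Sigma\to\R^4$. Here $f$ is a nonpositive direction of $Q$, and $X$ is a curl-free tangent field with $\div X=-2f$. We insert them into Zhu's modified form $Q_*=Q+2\|\cdot\|_{L^2}^2$, and find that the sum of the four values is exactly $Q(f)$. The boundary terms involving $X$ cancel, which is why neither the angle nor the sign of $k$ matters.

This combines two known ideas. For $f=0$, it is the method of harmonic 1-forms of Ros \cite{Ro06} and Savo \cite{Sa10}; see \cite{ACS18,HS23} for free boundary and capillary versions. For $f\neq0$, one may view $fx$ as a normal variation of the Gauss map, and $X$ as a tangential correction which makes it conformal. Such corrections were used to compare area with energy by Ejiri-Micallef \cite{EM08} and Fraser-Schoen \cite{FS16}, and energy indices were compared with scalar ones by Karpukhin \cite{Ka21}. For closed surfaces in $\Sph^3$, Carlotto \cite{Ca26} has recently improved Savo's estimate to one involving the genus and the nullity. Theorem \ref{thm:bound} is an estimate of this kind for capillary surfaces.

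\subsection{Rotational symmetry}

The Gauss map of a capillary minimal annulus in the hemisphere (with $\langle\nu,\bar\eta\rangle$ constant) is a free boundary minimal annulus for a spherical cap, as shown by Naff-Zhu \cite{NZ25}. When $k\leq0$ this cap has radius at most $\pit$, and Zhu deduces rotational symmetry using the work of Lima-Menezes \cite{LM23}. For such caps, Parise-Zhu \cite{PZ26} have since proved that all embedded free boundary minimal annuli are rotationally symmetric.

When $k>0$ the cap is larger than a hemisphere, so those results do not apply. We argue as follows, for either sign. The nullity term in \eqref{eq:bound} shows that a non-rotational annulus of index 4 has no Jacobi fields other than those from rotations. This forces a reflection symmetry. The reflection then supplies the orthogonality needed to show that the conformal rotation of the annulus is an ambient rotation, a step modelled on \cite{FS16}.

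The angle $\gamma_*$ was observed numerically in \cite[Remark 1.3]{NZ25}, as a turning point of the rotationally symmetric family. In the dual picture, Pigazzini \cite{Pi26} proved that a turning point exists and carries an additional Jacobi field, leaving its uniqueness open. For Theorem \ref{thm:list} we prove that it is unique, and compute the index on both sides of it.

Our method uses that the barrier is totally geodesic. It does not settle the index 4 problem in other caps, or in the Euclidean ball.

\subsection{Overview of the paper}

Section \ref{sec:prelim} collects boundary relations and the known eigenfunctions of $Q$. We prove Theorem \ref{thm:bound} in Section \ref{sec:topology}, and show in Section \ref{sec:annuli} that annuli of index 4 are rotationally symmetric. In Section \ref{sec:rotational} we compute the index of rotationally symmetric annuli, and complete the proofs of Theorems \ref{thm:urbano} and \ref{thm:list}.

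\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Let $e_0,\dots,e_3$ be the standard basis of $\R^4$. For a map $U$ into $\R^4$ and a vector $b$, we write $U_b=\langle U,b\rangle$ and $U_i=\langle U,e_i\rangle$. Endomorphisms of $e_0^\perp$ are extended to $\R^4$ by $Be_0=0$, and $\so$ denotes the skew-symmetric ones.

We write $D$ for the Euclidean connection and $\nabla$ for the connection of $\Sigma$. Our conventions are $AY=D_Y\nu$, $A(Y,Z)=\langle AY,Z\rangle$ and $k=\langle\nabla_T\eta,T\rangle$, where $T$ is a unit tangent of $\pr\Sigma$. For tangent fields $Y,Z$ we have
\begin{equation}\label{eq:gauss}
D_YZ=\nabla_YZ-A(Y,Z)\nu-\langle Y,Z\rangle x.
\end{equation}
Minimality gives $\Lap x=-2x$, $\Lap\nu=-|A|^2\nu$ and $|AY|^2=\frac12|A|^2|Y|^2$. The Gaussian curvature is $K=1-\frac12|A|^2$.

If $\Sigma$ is 1-sided, its 2-sided double cover $\hat\Sigma$ is again a capillary minimal surface. Normal variations of $\Sigma$ correspond to functions on $\hat\Sigma$ which are odd under the deck transformation, and the index and nullity refer to $Q$ on these functions.

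We will use unique continuation \cite{Ar57} in the following form. Suppose that a smooth vector-valued function $w$ on $\Sigma$ satisfies $|\Lap w|\leq C(|w|+|\nabla w|)$. If $w$ vanishes on a nonempty open set, or if $w=\pr_\eta w=0$ on a component of $\pr\Sigma$, then $w\equiv0$. (The second case reduces to the first by extending $w$ by zero across that component.)

\subsection{Boundary relations and the Hopf differential}

The next two lemmas are essentially contained in \cite{NZ25}. We include the proofs, as our contact angle is only locally constant.

\begin{lemma}\label{lem:boundary}
Let $\Sigma$ be a 2-sided capillary minimal surface. Along $\pr\Sigma$, the function $\nu_0=\pm\cos\gamma$ is locally constant, and
\[
A(T,\eta)=0,\qquad \nu_0A(T,T)=k\sin\gamma .
\]
For $b\perp e_0$ we also have $\eta_b\sin\gamma=\nu_0\nu_b$ and $\pr_\eta\nu_b=-k\nu_b$ along $\pr\Sigma$.
\end{lemma}
\begin{proof}
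On $\pr\Sigma$ the vector $e_0$ is orthogonal to $x$ and $T$, so by \eqref{eq:angle},
\begin{equation}\label{eq:e0}
e_0=-\sin\gamma\,\eta+\nu_0\nu .
\end{equation}
Thus $\nu_0^2=\cos^2\gamma$. Differentiating along $T$ gives $0=-\sin\gamma\,(kT-A(T,\eta)\nu)+\nu_0AT$, whose $\nu$ and $T$ components are the displayed identities. Pairing \eqref{eq:e0} with $b$ gives $\eta_b\sin\gamma=\nu_0\nu_b$. Finally, $\pr_\eta\nu_b=A(\eta,\eta)\eta_b=-A(T,T)\nu_0\nu_b/\sin\gamma=-k\nu_b$.
\end{proof}

If $\Sigma$ is totally geodesic, then $K=1$ and $k=0$. By Gauss-Bonnet $\Sigma$ is a disc, and its double is a round sphere. So $\Sigma$ is a half-equator, whose Neumann spectrum $0,2,2,\dots$ gives $\ind(\Sigma)=1$. \textit{From now on, $\Sigma$ denotes a capillary minimal surface which is not totally geodesic.}

\begin{lemma}\label{lem:hopf}
The map $A$ is invertible on a dense subset of $\Sigma$. We have $\chi(\Sigma)\leq0$, with equality only if $\Sigma$ is an annulus. On an annulus, there are coordinates $(t,\theta)\in[0,L]\times(\R/P\mathbb{Z})$ and a choice of $\nu$ for which
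\begin{equation}\label{eq:coords}
g=e^{2u}(dt^2+d\theta^2),\qquad A=dt^2-d\theta^2 .
\end{equation}
\end{lemma}
\begin{proof}
First let $\Sigma$ be 2-sided, or equivalently orientable. Its Hopf differential is holomorphic and not identically zero. So the interior zeros of $A$ are isolated, and elsewhere the traceless symmetric map $A$ is invertible. As $A(T,\eta)=0$, the Hopf differential is real along $\pr\Sigma$ and extends to the conformal double. The sphere has no nonzero holomorphic quadratic differential, so $\Sigma$ is not a disc.

An annulus is conformal to a flat cylinder. There the coefficient of the Hopf differential is a holomorphic function with real boundary values, hence a nonzero real constant. Rescaling the coordinates gives \eqref{eq:coords}.

If $\Sigma$ is 1-sided, we apply the above to $\hat\Sigma$, and it remains to exclude M\"obius bands. In that case $\hat\Sigma$ would be an annulus, with $A(T,T)<0$ on its whole boundary. This is impossible, since the deck transformation reverses the sign of $A$.
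\end{proof}

\begin{lemma}\label{lem:full}
Let $\Sigma$ be 2-sided.
\begin{enumerate}[(a)]
\item If $b\in\R^4$ and $\nu_b\equiv0$, then $b=0$.
\item If $B$ is an endomorphism of $e_0^\perp$ and $\langle B\nu,\nu\rangle\equiv0$, then $B\in\so$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), differentiating gives $\langle AY,b\rangle=0$ for all tangent $Y$. By Lemma \ref{lem:hopf}, $b$ is orthogonal to $T\Sigma$ as well as to $\nu$. So $b$ is everywhere parallel to the immersion $x$, which forces $b=0$.

For (b), let $M=B+B^t$. Differentiating $\langle M\nu,\nu\rangle=0$ shows in the same way that $M\nu=\mu x$ for some function $\mu$. The $e_0$ component gives $\mu x_0=0$. Since $\Lap x_0=-2x_0$ and $\pr_\eta x_0\neq0$, the function $x_0$ does not vanish on any open set. Hence $M\nu\equiv0$, and $M=0$ by (a).
\end{proof}

\subsection{Eigenfunctions of the index form}

The eigenvalue problem for $Q$ is
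\[
(\Lap+|A|^2+2)f=-\lambda f\ \text{ on }\Sigma,\qquad (\pr_\eta+k)f=0\ \text{ on }\pr\Sigma .
\]
By Lemmas \ref{lem:boundary} and \ref{lem:full}(a), the space
\[
\mathcal{G}_0=\{\nu_b \mid b\perp e_0\}
\]
is 3-dimensional and consists of eigenfunctions with eigenvalue $-2$. If $\Sigma$ is 2-sided, then the lowest eigenvalue is simple and has a positive eigenfunction $\varphi$. It must therefore be less than $-2$, so that $\ind(\Sigma)\geq4$.

For $B\in\so$, the function $J_B=\langle Bx,\nu\rangle$ is the normal component of a Killing field, so $(\Lap+|A|^2+2)J_B=0$. By Lemma \ref{lem:boundary}, the projections of $\eta$ and $\nu$ to $e_0^\perp$ are parallel, and
\[
\pr_\eta J_B=\langle B\eta,\nu\rangle+\langle Bx,\pr_\eta\nu\rangle=-kJ_B .
\]
Thus $J_B\in\ker Q$. In the 1-sided case $\nu_b$ and $J_B$ are odd on $\hat\Sigma$, so they remain admissible.

\begin{definition}
We say that $\Sigma$ is \textit{rotationally symmetric} if $J_B\equiv0$ for some nonzero $B\in\so$.
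\end{definition}

\begin{lemma}\label{lem:nullity}
If $\Sigma$ is rotationally symmetric, then it is an annulus. If it is not, then $\nul(\Sigma)\geq3$.
\end{lemma}
\begin{proof}
Suppose $J_B\equiv0$ and $B\neq0$. Then $Bx$ is a nonzero Killing field of $\Sigma$, and it is tangent to $\pr\Sigma$ by \eqref{eq:e0}. It gives a nonzero holomorphic vector field on the conformal double of $\Sigma$ (or of $\hat\Sigma$). Hence $\chi(\Sigma)\geq0$, and Lemma \ref{lem:hopf} applies. If there is no such $B$, then $B\mapsto J_B$ embeds $\so$ in $\ker Q$.
\end{proof}

\section{Index estimates via the Gauss map}
\label{sec:topology}

In this section we prove Theorem \ref{thm:bound}. Following \cite[Section 7.2]{Zh25}, we consider the form
\[
Q_*(f)=Q(f)+2\int_\Sigma f^2=\int_\Sigma\left(|\nabla f|^2-|A|^2f^2\right)+\int_{\pr\Sigma}kf^2,
\]
whose kernel contains $\mathcal{G}_0$. For $U:\Sigma\to\R^4$, set $\mathbf{Q}_*(U)=\sum_{i=0}^3Q_*(U_i)$. Tangent fields are regarded as maps into $\R^4$, and $\curl X=\star\, dX^\flat$. If $\Sigma$ is 1-sided, all integrals are taken over $\hat\Sigma$, and the maps $f,X,U$ below are required to be odd.

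\subsection{An identity for the modified form}

\begin{proposition}\label{prop:identity}
Let $f$ be a smooth function, and let $X$ be a smooth tangent field with $\langle X,\eta\rangle=0$ on $\pr\Sigma$. Then
\begin{equation}\label{eq:identity}
\mathbf{Q}_*(X+fx)=Q(f)+\int_\Sigma\left((\div X+2f)^2+(\curl X)^2\right).
\end{equation}
\end{proposition}
\begin{proof}
Let $U=X+fx$, so that $|U|^2=|X|^2+f^2$. By \eqref{eq:gauss}, we have the orthogonal decomposition
\[
D_YU=(\nabla_YX+fY)+\langle\nabla f-X,Y\rangle x-A(X,Y)\nu .
\]
We sum the squares over an orthonormal frame. Using $|AX|^2=\frac12|A|^2|X|^2$ and $K=1-\frac12|A|^2$, we obtain
\begin{equation}\label{eq:pointwise}
\begin{split}
|DU|^2-|A|^2|U|^2={}&|\nabla X|^2+K|X|^2+2f\div X-2\langle X,\nabla f\rangle\\
&+|\nabla f|^2+(2-|A|^2)f^2 .
\end{split}
\end{equation}

The Ricci identity gives
\[
\div\left(\nabla_XX-(\div X)X\right)=|\nabla X|^2+K|X|^2-(\div X)^2-(\curl X)^2 .
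\]
As $X$ is tangent to $\pr\Sigma$, we have $\langle\nabla_XX,\eta\rangle=-k|X|^2$ there. Therefore
\begin{equation}\label{eq:bochner}
\int_\Sigma\left(|\nabla X|^2+K|X|^2\right)+\int_{\pr\Sigma}k|X|^2=\int_\Sigma\left((\div X)^2+(\curl X)^2\right).
\end{equation}
We also have $-\int_\Sigma\langle X,\nabla f\rangle=\int_\Sigma f\div X$. Integrating \eqref{eq:pointwise}, adding $\int_{\pr\Sigma}k|U|^2$ and using \eqref{eq:bochner}, we find
\[
\begin{split}
\mathbf{Q}_*(U)={}&\int_\Sigma\left((\div X)^2+4f\div X+(\curl X)^2\right)\\
&+\int_\Sigma\left(|\nabla f|^2+(2-|A|^2)f^2\right)+\int_{\pr\Sigma}kf^2 .
\end{split}
\]
Completing the square gives \eqref{eq:identity}.
\end{proof}

\subsection{The space of test maps}

Let $\mathcal{N}$ be the span of the eigenfunctions of $Q$ with nonpositive eigenvalue, and define
\[
\mathcal{U}=\left\{X+fx \;\middle|\; f\in\mathcal{N},\ \ \div X=-2f,\ \ \curl X=0,\ \ \langle X,\eta\rangle|_{\pr\Sigma}=0\right\}.
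\]
By Proposition \ref{prop:identity}, every $U=X+fx\in\mathcal{U}$ satisfies
\begin{equation}\label{eq:nonpositive}
\mathbf{Q}_*(U)=Q(f)\leq0 .
\end{equation}

\begin{lemma}\label{lem:dim}
We have $\dim\mathcal{U}=\ind(\Sigma)+\nul(\Sigma)-\chi(\Sigma)$.
\end{lemma}
\begin{proof}
Consider the linear map $\mathcal{U}\to\mathcal{N}$ given by $U\mapsto f=\langle U,x\rangle$. Its kernel consists of the divergence-free, curl-free fields which are tangent to the boundary. By the Hodge theorem for manifolds with boundary \cite{Sc95}, the map $X\mapsto[X^\flat]$ identifies such fields with the first de Rham cohomology.

If $\Sigma$ is 2-sided, the kernel thus has dimension $1-\chi(\Sigma)$. Every $f$ in the image has mean zero, by the divergence theorem. Conversely, if $f\in\mathcal{N}$ has mean zero, we may take $X=\nabla h$, where $h$ is the mean zero solution of
\begin{equation}\label{eq:neumann}
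\Lap h=-2f\ \text{ on }\Sigma,\qquad\pr_\eta h=0\ \text{ on }\pr\Sigma.
\end{equation}
Since $\varphi\in\mathcal{N}$ is positive, the image has codimension 1 in $\mathcal{N}$. This gives the formula.

Now let $\Sigma$ be 1-sided. The kernel is the odd part of $H^1(\hat\Sigma;\R)$. As the even part is $H^1(\Sigma;\R)$, the kernel has dimension $(1-2\chi(\Sigma))-(1-\chi(\Sigma))=-\chi(\Sigma)$. An odd function $f$ has mean zero on $\hat\Sigma$, and the corresponding $h$ is odd by uniqueness. So the image is all of $\mathcal{N}$, and the formula holds again.
\end{proof}

Let $\mathcal{E}$ be the $L^2$-orthogonal complement of $\mathcal{G}_0$ in the span of the eigenfunctions of $Q$ with negative eigenvalue. Then $\dim\mathcal{E}=\ind(\Sigma)-3$.

\begin{lemma}\label{lem:rigid}
Suppose that each component of $U\in\mathcal{U}$ is $L^2$-orthogonal to $\mathcal{E}$. Then $U=B\nu$ for some $B\in\so$.
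\end{lemma}
\begin{proof}
We may write $U_i=\nu_{b_i}+w_i$, where $b_i\perp e_0$ and $w_i$ is orthogonal to every eigenfunction with negative eigenvalue. Then $Q(w_i)\geq0$. Since $\nu_{b_i}\in\ker Q_*$,
\[
Q_*(U_i)=Q_*(w_i)\geq2\int_\Sigma w_i^2 .
\]
Summing and comparing with \eqref{eq:nonpositive} shows that each $w_i$ vanishes. So $U=B\nu$, where $B$ is the matrix with rows $b_i$, and $Be_0=0$.

On $\pr\Sigma$, both $x$ and $X$ are orthogonal to $e_0$. Thus $\nu_{b_0}=U_0$ vanishes on $\pr\Sigma$, and so does $\pr_\eta\nu_{b_0}=-k\nu_{b_0}$. Unique continuation gives $\nu_{b_0}\equiv0$, hence $b_0=0$ by Lemma \ref{lem:full}(a). Therefore $B$ is an endomorphism of $e_0^\perp$. Finally $\langle B\nu,\nu\rangle=\langle U,\nu\rangle=0$, and Lemma \ref{lem:full}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Projecting each component to $\mathcal{E}$ defines a linear map $\mathcal{U}\to\mathcal{E}^4$. By Lemma \ref{lem:rigid}, its kernel has dimension at most 3. Lemma \ref{lem:dim} now gives
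\[
\ind(\Sigma)+\nul(\Sigma)-\chi(\Sigma)\leq4(\ind(\Sigma)-3)+3,
\]
which is \eqref{eq:bound}. If $\chi(\Sigma)<0$, then $\nul(\Sigma)\geq3$ by Lemma \ref{lem:nullity}, so $3\ind(\Sigma)\geq12-\chi(\Sigma)$. Otherwise $\Sigma$ is an annulus by Lemma \ref{lem:hopf}. It is then 2-sided, and we already know that $\ind(\Sigma)\geq4$.
\end{proof}

\section{Annuli of index four}
\label{sec:annuli}

In this section $\Sigma$ is an annulus, with coordinates as in \eqref{eq:coords}. We use the Jacobi field $u_\theta$, which is familiar from the theory of constant mean curvature tori \cite{PS89}. It also satisfies the capillary boundary condition:

\begin{lemma}\label{lem:utheta}
We have $u_\theta\in\ker Q$.
\end{lemma}
\begin{proof}
As $|A|^2=2e^{-4u}$, the Gauss equation reads $u_{tt}+u_{\theta\theta}+e^{2u}-e^{-2u}=0$. Differentiating in $\theta$ gives $(\Lap+|A|^2+2)u_\theta=0$.

On a boundary circle we have $\eta=\pm e^{-u}\pr_t$ and $k=\pm e^{-u}u_t$. Lemma \ref{lem:boundary} gives $k=Ce^{-2u}$, where $C=-\nu_0/\sin\gamma$ is constant on the circle. Thus $\pm u_t=Ce^{-u}$, and differentiating in $\theta$ gives $\pr_\eta u_\theta=-Ce^{-2u}u_\theta=-ku_\theta$.
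\end{proof}

\begin{lemma}\label{lem:reflection}
Suppose that $u_\theta=J_B$ for some $B\in\so$. Then, after translating $\theta$, there is a unit vector $\xi\perp e_0$ such that
\[
x\circ\tau=\sigma x,\qquad\nu\circ\tau=\sigma\nu ,
\]
where $\tau(t,\theta)=(t,-\theta)$ and $\sigma$ is the reflection of $\R^4$ across $\xi^\perp$.
\end{lemma}
\begin{proof}
Parametrise the circle $\Gamma=\{t=0\}$ by arclength $s$, so that $ds=e^ud\theta$. Let $T=x_s$ and $n=(\nu-\nu_0e_0)/\sin\gamma$. Then $\{x,T,n\}$ is an orthonormal frame of $e_0^\perp$ along $\Gamma$, and
\begin{equation}\label{eq:frenet}
x_s=T,\qquad T_s=-x-\kappa n,\qquad n_s=\kappa T,\qquad\text{where }\kappa=-\frac{e^{-2u}}{\sin\gamma}.
\end{equation}
On $e_0^\perp$, the map $B$ is the cross product with a fixed vector. As $x\times n=\pm T$, there is a constant $b\perp e_0$ with $J_B=\langle b,T\rangle$ on $\Gamma$. Since $u_\theta=(e^u)_s$, the hypothesis integrates to
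\[
e^u=\langle b,x\rangle+C\quad\text{on }\Gamma,
\]
for some constant $C$. Thus $\kappa$ is a smooth function of $\langle b,x\rangle$, and \eqref{eq:frenet} is an autonomous system for $(x,T,n)$.

Place the origin $s=\theta=0$ at a maximum of $\langle b,x\rangle$ on $\Gamma$, and let $\xi=T(0)$. Then $\sigma$ fixes $e_0$, $b$, $x(0)$ and $n(0)$. It follows that $(\sigma x(-s),-\sigma T(-s),\sigma n(-s))$ solves the same system with the same initial values, so it equals $(x(s),T(s),n(s))$. In particular $u|_\Gamma$ is even in $s$, so $\theta$ is odd in $s$. Using \eqref{eq:e0}, we see that $x$, $\nu$ and $x_t=-e^u\eta$ all satisfy $V\circ\tau=\sigma V$ along $\Gamma$.

The maps $x$ and $\sigma x\circ\tau$ therefore have the same Cauchy data on $\Gamma$. Both solve
\[
y_{tt}+y_{\theta\theta}+(|y_t|^2+|y_\theta|^2)y=0,
\]
so their difference vanishes by unique continuation. It follows that $\nu\circ\tau=\pm\sigma\nu$ on $\Sigma$, and the sign is determined on $\Gamma$.
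\end{proof}

\begin{proposition}\label{prop:annulus}
A capillary minimal annulus of index 4 is rotationally symmetric.
\end{proposition}
\begin{proof}
Suppose not. Then the functions $J_B$ form a 3-dimensional subspace of $\ker Q$, whereas \eqref{eq:bound} gives $\nul(\Sigma)\leq3$. So they exhaust the kernel, and by Lemma \ref{lem:utheta} we may apply Lemma \ref{lem:reflection}. In this proof, even and odd refer to the resulting isometry $\tau$, which preserves $Q$.

As $\ind(\Sigma)=4$, the space $\mathcal{E}$ is spanned by $\varphi$. This function is even, being the positive eigenfunction of a simple eigenvalue. The function $\nu_\xi\in\mathcal{G}_0$ is odd, so it has mean zero. Let $h$ be the mean zero solution of \eqref{eq:neumann} with $f=\nu_\xi$; it is odd by uniqueness. We then have two elements of $\mathcal{U}$:
\[
U'=\nabla\theta,\qquad U''=\nabla h+\nu_\xi\,x .
\]
For $v\perp\xi$, the function $x_v$ is even. Since $\tau^*d\theta=-d\theta$, the components
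\[
U'_v=\langle d\theta,dx_v\rangle,\qquad U''_v=\langle dh,dx_v\rangle+\nu_\xi x_v
\]
are odd, and hence orthogonal to $\varphi$.

Only the $\xi$ component remains. Choose $(\alpha',\alpha'')\neq(0,0)$ so that $U=\alpha'U'+\alpha''U''$ satisfies $\int_\Sigma U_\xi\varphi=0$. By Lemma \ref{lem:rigid}, $U=B\nu$ for some $B\in\so$. Pairing with $x$ gives
\[
\alpha''\nu_\xi=\langle B\nu,x\rangle=-J_B .
\]
The left side lies in the eigenspace of $-2$ and the right side lies in the kernel, so both vanish. Thus $\alpha''=0$, and $B\nu=\alpha'\nabla\theta\neq0$. So $B\neq0$ and $J_B\equiv0$, which is a contradiction.
\end{proof}

\section{Morse index of rotationally symmetric annuli}
\label{sec:rotational}

It remains to decide which rotationally symmetric annuli have index 4. We first reduce the index to a Sturm-Liouville problem with explicit solutions. We then show that the same solutions govern the variation of the contact angle.

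\subsection{Parametrisation}

The following description of rotational minimal surfaces is classical \cite{Ot70,dCD83}. For $|a|<\frac12$ and $s\in\R$, set
\begin{equation}\label{eq:profile}
c=\sqrt{\tfrac14-a^2},\qquad r(s)=\sqrt{\tfrac12+a\cos2s},\qquad\phi(s)=\int_0^s\frac{c}{r(1-r^2)} .
\end{equation}
Primes on functions of $s$ denote $s$-derivatives. Note that $0<r<1$, and that
\begin{equation}\label{eq:first-integral}
rr'=-a\sin2s,\qquad r^2(1-r^2)=\tfrac14-a^2\cos^22s=c^2+a^2\sin^22s .
\end{equation}
We identify $\R^4$ with $\mathbb{C}^2$ using the coordinates $(x_0+ix_1,x_2+ix_3)$.

\begin{lemma}\label{lem:param}
Up to isometries of $\Sph^3_+$, the rotationally symmetric capillary minimal annuli are precisely
\begin{equation}\label{eq:param}
x(s,\theta)=\left(-i\sqrt{1-r^2}\,e^{i(\phi(s)-\phi(s_-))},\ re^{i\theta}\right),\qquad s\in I,\quad\theta\in\R/2\pi d\mathbb{Z},
\end{equation}
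where $|a|<\frac12$, $d$ is a positive integer, and $I=[s_-,s_+]$ satisfies $\phi(s_+)-\phi(s_-)=m\pi$ for an odd positive integer $m$. They have $g=ds^2+r^2d\theta^2$ and $|A|^2=2c^2/r^4$. At $s=s_\pm$,
\begin{equation}\label{eq:beta}
\cot\gamma=|\beta_\pm|,\qquad k=\pm\frac{r'}{r}=\mp\frac{c\beta_\pm}{r^2},\qquad\text{where }\beta_\pm:=\frac{a\sin2s_\pm}{c}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose $J_B\equiv0$. We may assume that $B(w,z)=(0,iz)$. The field $Bx$ is conformal on $\Sigma$ and tangent to $\pr\Sigma$, so it is a nonzero constant multiple of $\pr_\theta$ in the coordinates \eqref{eq:coords}. Rescale $\theta$ so that $x_\theta=Bx$, and replace $t$ by arclength $s$. Then $x=(w(s),z(s)e^{i\theta})$ with $z$ nowhere zero. As $x_s\perp x_\theta$, the argument of $z$ is constant, so we may take $z=r>0$. The period of $\theta$ must be a multiple of $2\pi$.

The equation $\Lap x=-2x$ becomes
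\begin{equation}\label{eq:ode}
(rr')'=1-2r^2,\qquad(rw')'=-2rw .
\end{equation}
By the first equation, $r^2=\frac12+a\cos2s$ after translating $s$. By the second, $c:=r\operatorname{Im}(\bar ww')$ is constant. From $|w|^2=1-r^2$ and $|w'|^2=1-(r')^2$ we get $c^2=r^2(1-r^2)-(rr')^2=\frac14-a^2$. If $c=0$, then $x_0,x_1$ are linearly dependent and $\Sigma$ is totally geodesic. So we may assume $c>0$, after reflecting $x_1$. Then $w$ is nowhere zero and $(\arg w)'=\phi'$. The boundary conditions $x_0=0$ and $\pr_\eta x_0<0$ now give \eqref{eq:param}, with $m$ odd.

Conversely, \eqref{eq:first-integral} shows that \eqref{eq:param} has the stated metric and satisfies \eqref{eq:ode}. We have $K=-r''/r=1-c^2/r^4$, which gives $|A|^2$. At $s_\pm$ we have $\sin\gamma=|x_0'|=c/(r\sqrt{1-r^2})$, and \eqref{eq:beta} follows from \eqref{eq:first-integral}.
\end{proof}

If $m=d=1$, then the argument of $x_0+ix_1$ increases strictly from $-\pit$ to $\pit$ along $I$. In this case \eqref{eq:param} is an embedding into $\Sph^3_+$.

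\begin{lemma}\label{lem:length}
If $m=1$, then $\pit<s_+-s_-<\pi$, and
\begin{equation}\label{eq:closing}
\int_{s_-}^{s_+}\frac{ds}{r(1+r)}=\int_{s_+}^{s_-+\pi}\frac{ds}{1-r^2}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\phi'=\frac{c}{r(1+r)}+\frac{c}{1-r^2}$, and for $|s|<\pit$,
\begin{equation}\label{eq:arctan}
\int_0^s\frac{c}{1-r^2}=\arctan(\Lambda\tan s),\qquad\Lambda=\frac{1+2a}{2c}.
\end{equation}
Hence $\frac{c}{1-r^2}$ has integral $\pi$ over any interval of length $\pi$. As $\int_I\phi'=\pi$, we obtain $s_+-s_-<\pi$ and \eqref{eq:closing}. Suppose that $s_+-s_-\leq\pit$. Then $[s_+,s_-+\pi]$ contains $I+\pit$. Since $1-r^2(s+\pit)=r^2(s)$, the right side of \eqref{eq:closing} is at least $\int_Ir^{-2}$. This exceeds the left side, a contradiction.
\end{proof}

\subsection{Separation of variables}

Let $p=2r^{-1}+r^{-3}$. For a compact interval $I$, let $0<\lambda_1(I)<\lambda_2(I)<\cdots$ be the eigenvalues of the Dirichlet problem
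\begin{equation}\label{eq:SL}
(Z'/p)'+\lambda rZ=0\ \text{ on }I,\qquad Z=0\ \text{ on }\pr I.
\end{equation}
Recall that $\lambda_j(I)$ decreases strictly when $I$ is enlarged, and that its eigenfunction is the one with $j-1$ interior zeros.

\begin{proposition}\label{prop:modes}
The annulus \eqref{eq:param} has index greater than 4 unless $m=d=1$. If $m=d=1$, then $\lambda_1(I)<1$ and
\[
\ind(\Sigma)=3+\#\{j\mid\lambda_j(I)<1\},\qquad\nul(\Sigma)=2+\#\{j\mid\lambda_j(I)=1\}.
\]
\end{proposition}
\begin{proof}
The form $Q$ splits over the Fourier modes $v(s)\cos\mu\theta$ and $v(s)\sin\mu\theta$, where $\mu=j/d$ and $j=0,1,2,\dots$. On each mode it is a positive multiple of
\[
\int_I\left((v')^2+\Big(\frac{\mu^2}{r^2}-2-\frac{2c^2}{r^4}\Big)v^2\right)r\,ds+\big[r'v^2\big]_{s_-}^{s_+}.
\]
Substitute $v=W/r$ and integrate by parts, using $(r')^2=1-r^2-c^2r^{-2}$ and $r''=-r+c^2r^{-3}$. The boundary terms cancel, leaving
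\[
q_\mu(W)=\int_I\left((W')^2-\Big(2+\frac{1-\mu^2}{r^2}\Big)W^2\right)\frac{ds}{r},
\]
whose natural boundary condition is $W'=0$. We have $\ind(\Sigma)=\ind(q_0)+2\sum_{j\geq1}\ind(q_{j/d})$, and likewise for the nullity.

For $\mu\geq2$ the form $q_\mu$ is positive definite, because $r<1$. For $\mu=1$, consider $W=rx_0'$. By \eqref{eq:ode} we have $W'=-2rx_0$. So $(W'/r)'+2W/r=0$ and $W'(s_\pm)=0$, that is, $W\in\ker q_1$. The function $x_0$ has $m+1$ zeros in $I$, all simple. Between consecutive ones, $W$ is strictly monotone and changes sign. Thus $W$ has exactly $m$ zeros, and Sturm oscillation gives $\ind(q_1)=m$ and $\nul(q_1)=1$.

As $q_\mu$ is strictly increasing in $\mu$, we get $\ind(q_\mu)\geq m+1$ for $0\leq\mu<1$. Hence
\[
\ind(\Sigma)\geq(2d-1)(m+1)+2m,
\]
which exceeds 4 unless $m=d=1$. In that case $\ind(\Sigma)=2+\ind(q_0)$ and $\nul(\Sigma)=2+\nul(q_0)$, with $\ind(q_0)\geq2$.

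Finally, $\ind(q_0)$ and $\nul(q_0)$ count the eigenvalues $\lambda<1$ and $\lambda=1$, respectively, of
\[
(W'/r)'+\lambda pW=0,\qquad W'(s_\pm)=0 .
\]
The lowest of these is $0$. For $\lambda>0$, the map $W\mapsto Z=W'/r$ is a bijection onto the solutions of \eqref{eq:SL}, with inverse $W=-Z'/(\lambda p)$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:urbano}]
By Theorem \ref{thm:bound} and Lemma \ref{lem:hopf}, we have $\ind(\Sigma)\geq4$, with equality only if $\Sigma$ is an annulus. In the equality case $\Sigma$ is rotationally symmetric, by Proposition \ref{prop:annulus}. By Proposition \ref{prop:modes} it has the form \eqref{eq:param} with $m=d=1$, so it is embedded in $\Sph^3_+$.
\end{proof}

\subsection{Variation of the contact angle}

Henceforth $m=d=1$. Define
\[
Z_1=\frac{\cos2s}{r},\qquad G(s)=\int_0^sZ_1,\qquad Z_2=\sin2s-aGZ_1 .
\]
Using $rr'=-a\sin2s$ and $a\cos2s=r^2-\frac12$, we compute
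\[
Z_1'=-\frac p2\sin2s,\qquad Z_2'=\frac p2(r\cos2s+aG\sin2s),\qquad(r\cos2s+aG\sin2s)'=-2rZ_2 .
\]
So $Z_1$ and $Z_2$ both solve $(Z'/p)'+rZ=0$. The first is even and the second is odd, with $Z_2(\pif)=1$. The zeros of $Z_1$ show that
\begin{equation}\label{eq:comparison}
\lambda_2\left([-\tfrac\pi4,\tfrac{3\pi}4]\right)=1,\qquad\lambda_3\left([-\tfrac{3\pi}4,\tfrac{3\pi}4]\right)=1 .
\end{equation}

We write $\pr_a$ for the derivative in $a$ at fixed $s$. For $s>0$, note that
\begin{equation}\label{eq:G}
\pr_aG=-\int_0^s\frac{\cos^22t}{2r(t)^3}\,dt<0,\qquad G=\frac{\sin2s}{2r}-a\int_0^s\frac{\sin^22t}{2r(t)^3}\,dt,
\end{equation}
where the second formula comes from an integration by parts.

\begin{lemma}\label{lem:variation}
We have
\begin{equation}\label{eq:phi-a}
2c\,\pr_a\phi=G+\frac{a\sin2s\cos2s}{r(1-r^2)} .
\end{equation}
Moreover, let $s_\pm(a)$ be smooth functions with $\phi(s_+)-\phi(s_-)=\pi$. Let $\omega$ be the total derivative of $\phi(s_\pm)$ in $a$, which is the same for both signs. Then
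\begin{equation}\label{eq:beta-a}
c^3\frac{d\beta_\pm}{da}=r^2(1-r^2)\left(Z_2+2ac\,\omega Z_1\right)\Big|_{s=s_\pm}.
\end{equation}
\end{lemma}
\begin{proof}
Write $y=r^2$ and $H(y)=y^{-1/2}(1-y)^{-1}$, so that $\phi'=cH$ and $2y(1-y)H_y=(3y-1)H$. Both sides of \eqref{eq:phi-a} vanish at $s=0$. Their $s$-derivatives are, respectively,
\[
-2aH+2c^2H_y\cos2s\quad\text{and}\quad(1-y)H\cos2s+2aH\cos4s-2a^2H_y\sin^22s\cos2s .
\]
By \eqref{eq:first-integral}, the first minus the second equals
\[
\left(-4a\cos2s+(3y-1)-(1-y)\right)H\cos2s=0 .
\]
This proves \eqref{eq:phi-a}.

At $s=s_\pm(a)$ we have $\omega=\pr_a\phi+\phi'\frac{ds}{da}$, so \eqref{eq:phi-a} gives
\[
2c^2\frac{ds}{da}=r(1-r^2)(2c\,\omega-G)-a\sin2s\cos2s .
\]
Since $\frac{d}{da}(a/c)=\frac1{4c^3}$, it follows that
\[
\begin{split}
c^3\frac{d\beta_\pm}{da}&=\tfrac14\sin2s+2ac^2\cos2s\,\frac{ds}{da}\\
&=\left(\tfrac14-a^2\cos^22s\right)\sin2s+ar(1-r^2)(2c\,\omega-G)\cos2s .
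\end{split}
\]
By \eqref{eq:first-integral}, this is \eqref{eq:beta-a}.
\end{proof}

\subsection{Annuli with a single contact angle}

By \eqref{eq:beta}, the two contact angles agree exactly when $a=0$ or $\cos4s_+=\cos4s_-$. Lemma \ref{lem:length} shows that $s_+-s_-\notin\pit\mathbb{Z}$, so the latter condition says that the midpoint of $I$ lies in $\pif\mathbb{Z}$. When $a=0$ we may translate $s$ freely. In general, the substitutions $s\mapsto s+\pit$ and $s\mapsto\pit-s$ replace $a$ by $-a$ and give congruent annuli. This leaves two families:
\begin{itemize}
\item $\Sigma_a$, for $|a|<\frac12$, with $I=[-\ell,\ell]$ and $\ell\in(\pif,\pit)$;
\item $\tilde\Sigma_a$, for $0<a<\frac12$, with $I=[-\delta,\pit+\delta]$ and $\delta\in(0,\pif)$.
\end{itemize}
As $\phi'$ is positive and periodic, the condition $m=1$ determines $\ell$ and $\delta$ uniquely, as smooth functions of $a$. In both families $\beta_+=\beta_-$. The annulus $\Sigma_0$ is the half Clifford torus.

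\begin{proposition}\label{prop:mixed}
Every $\tilde\Sigma_a$ has index 4. The contact angle of $\tilde\Sigma_a$ defines a bijection $(0,\frac12)\to(0,\pit)$.
\end{proposition}
\begin{proof}
The interval $I$ is strictly contained in $[-\pif,\frac{3\pi}4]$. So $\lambda_1(I)<1<\lambda_2(I)$, by Proposition \ref{prop:modes} and \eqref{eq:comparison}, and the index is 4. In particular, 1 is not an eigenvalue of \eqref{eq:SL}. The nonzero solution $Z_2+2ac\,\omega Z_1$ therefore cannot vanish at both endpoints of $I$. Since $\beta_+=\beta_-$, we conclude from \eqref{eq:beta-a} that
\[
\cot\gamma=-\beta_\pm=\frac{a\sin2\delta}{c}
\]
has no critical point in $a$. It tends to 0 as $a\to0$, and it remains to show that it tends to $\infty$ as $a\to\frac12$.

Multiply \eqref{eq:closing} by $c$. As $c\leq r$, the left side tends to 0 by dominated convergence. By periodicity and \eqref{eq:arctan}, the right side is at least
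\[
\int_{-\pi/4}^{-\delta}\frac{c}{1-r^2}=\arctan\Lambda-\arctan(\Lambda\tan\delta).
\]
Since $\Lambda\to\infty$, we must have $\Lambda\tan\delta\to\infty$. As $\sin2\delta\geq\tan\delta$ and $\Lambda\leq1/c$, this gives $\cot\gamma\to\infty$.
\end{proof}

For $\Sigma_a$ we write $\beta(a)=\beta_\pm=a\sin(2\ell)/c$, which has the sign of $a$.

\begin{proposition}\label{prop:symmetric}
There is $a_*\in(-\frac12,0)$ such that $\Sigma_a$ has index 4 for $a\geq a_*$, and index 5 for $a<a_*$. The derivative $\frac{d\beta}{da}$ has the sign of $a-a_*$, and $\beta\to\infty$ as $a\to\frac12$.
\end{proposition}
\begin{proof}
By Sturm separation with $Z_1$, the odd solution $Z_2$ has exactly one zero $s_1$ in $(0,\frac{3\pi}4)$. It is positive before $s_1$ and negative afterwards, with $Z_2'(s_1)<0$. Hence $\lambda_2([-s_1,s_1])=1$. Define
\[
F(a)=Z_2(\ell)=\sin2\ell+\frac{aG(\ell)}{r(\ell)}\,|\cos2\ell| .
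\]
Then $\lambda_2(I)-1$ has the sign of $F(a)$, and $\lambda_3(I)>1$ by \eqref{eq:comparison}. So the index is 4 if $F(a)\geq0$, and 5 if $F(a)<0$. In this family $\phi(\pm\ell)=\pm\pit$, so $\omega=0$. By \eqref{eq:beta-a}, $\frac{d\beta}{da}$ also has the sign of $F(a)$. It remains to determine this sign.

Case 1: $a\geq0$. By symmetry, \eqref{eq:closing} reads
\[
\int_0^\ell\frac{ds}{r(1+r)}=\int_\ell^{\pi/2}\frac{ds}{1-r^2}.
\]
The left side exceeds $\frac\ell2$. On $[\ell,\pit]$ we have $r^2\leq\frac12$, so the right side is at most $\pi-2\ell$. Thus $\pif<\ell<\frac{2\pi}5$, which already shows that $\beta\to\infty$ as $a\to\frac12$. By \eqref{eq:G}, $G$ is bounded below by its value at $a=\frac12$, where $r=\cos s$. Therefore
\[
G(\ell)\geq\int_0^{2\pi/5}\frac{\cos2s}{\cos s}\,ds=2\sin\tfrac{2\pi}5-\artanh\left(\sin\tfrac{2\pi}5\right)>1.90-1.85>0 .
\]
Hence $F(a)>0$.

Case 2: $a\leq0$. Now \eqref{eq:G} gives $G(\ell)>0$ directly. Since $a\cos2\ell\geq0$, the formula \eqref{eq:phi-a} gives $\pr_a\phi>0$ at $s=\ell$. Differentiating $\phi(\ell)=\pit$, we get $\frac{d\ell}{da}<0$. At $s=\ell$ we also have, by \eqref{eq:G},
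\[
\pr_aZ_2=|\cos2\ell|\left(\frac{2r^2+1}{4r^3}\,G+\frac ar\,\pr_aG\right)>0 .
\]
If $F(a)=0$, then $\ell=s_1$, and so
\[
\frac{dF}{da}=\pr_aZ_2+Z_2'(s_1)\frac{d\ell}{da}>0 .
\]
Thus $F$ has at most one zero in $(-\frac12,0]$.

Finally, let $a\to-\frac12$. As $\ell$ increases, $|\cos2\ell|$ stays bounded away from 0. On $[\pif,\ell]$ we have $r^2\geq\frac12$, so
\[
G(\ell)\geq\int_0^{\pi/4}\frac{\cos2s}{r}\,ds-\frac{\sqrt2\,\pi}{4}.
\]
Since $r\to\sin s$, Fatou's lemma gives $G(\ell)\to\infty$, and so $F\to-\infty$. As $F(0)>0$, the function $F$ has exactly one zero $a_*\in(-\frac12,0)$. Together with Case 1, this shows that $F(a)$ has the sign of $a-a_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
By Theorem \ref{thm:urbano} and Propositions \ref{prop:modes}, \ref{prop:mixed} and \ref{prop:symmetric}, the surfaces of index 4 with a single contact angle are the $\Sigma_a$ with $a\geq a_*$, and all the $\tilde\Sigma_a$. Define $\gamma_*\in(0,\pit)$ by $\cot\gamma_*=-\beta(a_*)$.

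Recall that on $\Sigma_a$ we have $\cot\gamma=|\beta(a)|$ and, by the symmetry $s\mapsto-s$, the curvature $k=-c\beta(a)/r^2$ on both circles. By Proposition \ref{prop:symmetric}, $\beta$ maps $[0,\frac12)$ bijectively to $[0,\infty)$, which gives (i). It maps $[a_*,0)$ bijectively to $[-\cot\gamma_*,0)$, which gives (ii). On $\tilde\Sigma_a$, the formula \eqref{eq:beta} shows that $k$ has opposite signs on the two circles, and Proposition \ref{prop:mixed} gives (iii).
\end{proof}

\begin{remark}
For $\Sigma_a$, the values $\beta_\pm$ above are identified using the symmetry $s\mapsto-s$, which exchanges the two circles. With the signs of \eqref{eq:beta} taken literally, $\beta_+=-\beta_-=\beta(a)$ in this family, and only $\beta_+$ enters the proof of Proposition \ref{prop:symmetric}. For $\tilde\Sigma_a$, the equality $\beta_+=\beta_-$ holds literally.
\end{remark}

\begin{remark}
At $a=a_*$ we have $\lambda_2(I)=1$. So $\Sigma_{a_*}$ has index 4 and nullity 3 by Proposition \ref{prop:modes}, and it gives equality in \eqref{eq:bound}.
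\end{remark}

\end{document}
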